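\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Resonance law for the dimensional collapse of systems with fluctuating delay times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the delay time of a map fluctuates, part of the stored past is lost and the dynamics collapses to fewer dimensions. We determine the remaining dimension $d$ for an arbitrary finite set of delays. If the delay takes all values from $m$ to $M$, then $d=\lceil M/(M-m+1)\rceil$. In general $d$ is given, up to a factor polynomial in the number $n$ of delays, by their best simultaneous resonance, and it is typically of order $M^{1/n}$. We prove that $d$ is the optimal bound for the information dimension of long-trajectory attractors and for the number of finite Lyapunov exponents. For dissipative maps of H\'enon type we also prove that the capacity dimension of these attractors is below the dimension of the phase space.
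\end{abstract}

\maketitle

{\it Introduction.}
Lasers with feedback, physiological control loops and cutting tools all respond to their own past. Such a memory makes the phase space large. For a constant delay the dimension of a chaotic attractor typically grows in proportion to the delay time \cite{farmer}.

In many applications the delay varies, and this can destroy a part of the memory. Wang, Radons and Yang \cite{wry}, continuing Ref.~\cite{rywf}, studied a map that switches at random between logistic and H\'enon dynamics. Each logistic step sends the plane onto a parabola, an effect they called dimensional collapse. They found numerically an attractor with capacity dimension $D_0\simeq1.27$ and information dimension close to $1$, and explained this by a series for the natural measure. Later work on delay differential equations showed that a variable delay changes the Lyapunov spectrum \cite{mor} and produces low dimensional laminar chaos \cite{laminar}, also when the delay is random \cite{mv}. That theory rests on the contraction of a monotone access map $t\mapsto t-\tau(t)$. Rigorous dimension results are available for planar affine contractions, some of which have rank one \cite{kn,bk}.

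These works leave open how many dimensions survive when a long discrete delay fluctuates. One step removes at most one dimension, but the losses accumulate. In this paper we find where the process ends, for every finite set of delays and without assuming contraction or a monotone access map. The answer depends on arithmetic relations between the delays. The delays $\{M-1,M\}$ leave about $M/2$ dimensions, whereas a typical pair of this size leaves only about $\sqrt M$.

{\it Models.}
Let $R$ be a set of $n$ positive integers with smallest element $m$ and largest element $M$, and put $w=M-m$. We consider
\begin{equation}
x_t=f_{r_t}(x_{t-1},x_{t-r_t}), \label{model}
\end{equation}
where the delays $r_t$ are independent and take each value $r\in R$ with probability $p_r>0$. The variable $x_t$ lies in a space $X$, which is the real line or a finite union of circles. The $f_r$ are arbitrary $C^1$ maps. The state $z_t=(x_t,\dots,x_{t-M+1})$ evolves as $z_t=F_{r_t}(z_{t-1})$. For a word $\sigma=(r_1,\dots,r_T)$ we write $F_\sigma=F_{r_T}\circ\dots\circ F_{r_1}$ and $p_\sigma=p_{r_1}\cdots p_{r_T}$.

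Our main example is the H\'enon type family
\begin{equation}
x_t=g(x_{t-1})+k_{r_t}x_{t-r_t}, \label{henon}
\end{equation}
with a real polynomial $g$ of degree $\gamma\ge2$ and $k_r\ne0$ for $r\ge2$. The system of Ref.~\cite{wry} has $R=\{1,2\}$, $g(x)=1-ax^2$, $k_1=0$ and $k_2=k$.

As in Refs.~\cite{rgo,wry} we distinguish the snapshot of an ensemble under one delay sequence from the {\it long-trajectory attractor}. The latter is described by a stationary probability measure,
\begin{equation}
\rho^*=\sum_{r\in R}p_r\hat F_r\rho^*, \label{fp}
\end{equation}
where $\hat F$ denotes the push-forward by $F$. By $D_1$ we mean the information dimension of $\rho^*$ and by $D_0$ the capacity dimension of its support, both defined with upper limits.

The following rule defines the central quantity. Choose a finite set $C$ of integer times, called {\it seeds}. A time $t$ is {\it determined} if it is a seed, or if $t-1$ is determined and $t-r$ is determined for at least one $r\in R$. The smallest set closed under this rule is denoted by $\langle C\rangle$. A {\it block} is a set of consecutive integers, and its length is the number of its elements. Let $d_\ell$ be the least number of seeds that determine some block of length $\ell$. A block of length $m$ determines all later times. We call
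\begin{equation}
d=d_m\le m
\end{equation}
the {\it collapse dimension}. For $R=\{3,4\}$, for instance, the seeds $0$ and $2$ determine $3,4,5,\dots$

{\it Results.}
The first two statements give the dynamical meaning of $d$.

(i) For every system (\ref{model}) there is almost surely a finite time after which the image of the whole phase space lies in a $C^1$ image of $X^d$. At most $d$ Lyapunov exponents differ from $-\infty$. Every stationary measure is carried by countably many such images. Its Hausdorff dimension is at most $d$, and if its support is compact, then
\begin{equation}
D_1\le d. \label{d1}
\end{equation}

(ii) The number $d$ cannot be lowered. For every system (\ref{henon}) and every word $\sigma$, the Jacobian of $F_\sigma$ has rank at least $d$ almost everywhere. An ensemble with a density thus has dimension exactly $d$ at every finite time after the collapse. Moreover, for every $R$ there is a system (\ref{model}) with an ergodic stationary measure that has $D_1=d$ and exactly $d$ finite Lyapunov exponents.

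The next three statements give the value of $d$.

(iii) Let $h$ be the largest difference between neighboring elements of $R$, with $h=1$ if $n=1$. Then
\begin{equation}
\left\lceil\frac{M}{w+1}\right\rceil\le d\le\left\lceil\frac{M}{w+1}\right\rceil+h-1. \label{amp}
\end{equation}
For $R=\{m,m+1,\dots,M\}$ the two sides agree.

(iv) For a frequency $\theta>0$ and positive integers $q_r$, define the detunings $\varepsilon_r=\theta r-q_r$. Let $\eta_\pm$ be the largest of $0$ and the numbers $\pm\varepsilon_r$, $r\in R$. Put
\begin{equation}
\Delta=\inf_{\theta,\,q_r}\,(\theta+\eta_++\eta_-). \label{delta}
\end{equation}
Thus $\Delta$ is small when a long period $1/\theta$ nearly divides all delays. For every $R$,
\begin{equation}
\frac1\Delta\le d\le\frac{C_n}{\Delta}, \label{res}
\end{equation}
where $C_n=56(n+1)^{5/2}\ln(12n+12)$.

(v) One always has $d\ge\lfloor m^{1/n}\rfloor/3$. Among the sets $R$ with given $n$ and $M$, the fraction with $d>C_n\lambda M^{1/n}$ is at most $2(6n)^{n-1}\lambda^{-n}$, for every $\lambda>0$. The fraction with $m\le M/\lambda$ is at most $2n/\lambda$. Hence, for fixed $n$, the collapse dimension is of order $M^{1/n}$ outside an arbitrarily small fraction of delay sets.

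The last statement concerns the support.

(vi) In Eq.~(\ref{henon}) let $M\ge2$ and $|k_M|<1$, and write $H=F_M$. Let $\rho^*$ have compact support $S$, and let $\Lambda>1$ exceed $\|DH^{-1}\|$ on $H(S)$. Then
\begin{equation}
D_0\le M-\min\left\{1,\frac{\ln|k_M|^{-1}}{\ln\Lambda}\right\}<M. \label{d0}
\end{equation}
For the parameters $a=1.1$, $k=0.3$ of Ref.~\cite{wry} there is a trapping region in which $D_0<3/2$, whatever the switching probability.

Examples are collected in Table~\ref{tab}. A delay that fluctuates over ten percent of its maximal value leaves at most ten dimensions, however long it is.

\begin{table}[ht]
\centering
\caption{\label{tab}Collapse dimensions obtained from (iii)--(v).}
\begin{tabular}{cc}
$R$ & $d$\\
\hline
$\{M\}$ & $M$\\
$\{1,2\}$ & $1$\\
$\{M-1,M\}$ & $\lceil M/2\rceil$\\
$\{9L,9L+1,\dots,10L\}$, $L\ge10$ & $10$\\
$\{L,2L\}$ & $L$\\
$\{L^2,L^2+L\}$ & between $L$ and $2L-1$\\
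typical pair with maximum $M$ & of order $\sqrt M$
\end{tabular}
\end{table}

{\it Dimension collapse.}
To prove (i), take a set $C$ of $d$ seeds that determines all large times, and shift it so that $\min C=1$. Choose $T\ge\max C$ with $[T-M+1,T]\subset\langle C\rangle$. For each determined $t\le T$ that is not a seed, choose $r_t\in R$ with $t-r_t\in\langle C\rangle$. Fill in the remaining letters arbitrarily to obtain a word $\sigma^*$ of length $T$.

Along this word, induction on $t$ shows that $x_t$ is a $C^1$ function of $(x_c)_{c\in C}$ for every determined $t\le T$. Therefore
\begin{equation}
F_{\sigma^*}=\Psi\circ\Pi,\qquad X^M\xrightarrow{\ \Pi\ }X^d\xrightarrow{\ \Psi\ }X^M, \label{factor}
\end{equation}
with $C^1$ maps $\Pi$ and $\Psi$. Almost every delay sequence contains $\sigma^*$. From its first occurrence on, the evolution factors through $X^d$ and its Jacobian has rank at most $d$. This gives the claims on snapshots and exponents.

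Now iterate Eq.~(\ref{fp}) and group the words by the last occurrence of $\sigma^*$. The sum over the earlier letters restores $\rho^*$, and the total weight of the words without $\sigma^*$ tends to zero. We obtain
\begin{equation}
\rho^*=\sum_{\sigma\in\mathcal U}p_\sigma\hat F_\sigma\rho^*, \label{series}
\end{equation}
where $\mathcal U$ consists of the words that begin with $\sigma^*$ and contain no other occurrence of it. This extends the series of Ref.~\cite{wry}. By Eq.~(\ref{factor}) each term lives on a $C^1$ image of $X^d$, which bounds the Hausdorff dimension.

Suppose that the support is compact, and fix $\kappa>0$. Finitely many terms of Eq.~(\ref{series}) have total weight at least $1-\kappa$, and they occupy $O(l^{-d})$ boxes of size $l$. The rest occupies $O(l^{-M})$ boxes. The entropy of the box partition is therefore at most $(d+\kappa M)\ln(1/l)+O(1)$. Letting $\kappa\to0$ proves Eq.~(\ref{d1}).

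{\it Absence of further collapse.}
For (ii) we use the known relation between generic ranks and disjoint paths \cite{woude,hgb}. The coefficients of a given delay map are not independent parameters, so cancellations have to be excluded.

Consider row vectors over any field that obey
\begin{equation}
u_t=\alpha_tu_{t-1}+\beta_tu_{t-r_t},\qquad t\ge1, \label{rows}
\end{equation}
where $u_0,\dots,u_{1-M}$ is the standard basis. Let $W_t=[t-M+1,t]$, and write $u_A$ for the rows with indices in $A$. Call step $t$ {\it free} if the following holds for every $A\subset W_t\setminus\{t\}$ with independent $u_A$: the span of $u_A$ contains $u_t$ only if it contains both $u_{t-1}$ and $u_{t-r_t}$. We claim that
\begin{equation}
\text{steps $1,\dots,T$ free}\ \Longrightarrow\ \operatorname{rank}u_{W_T}\ge d. \label{free}
\end{equation}

Draw edges from each $t\in[1,T]$ to $t-1$ and $t-r_t$. Suppose that a set $C$ meets all paths from $W_T$ to $W_0$. By induction on $t$, a time belongs to $\langle C\rangle$ if all its paths to $W_0$ meet $C$. Thus $W_T\subset\langle C\rangle$ and $|C|\ge d$. Menger's theorem \cite{menger} equates the least size of such a set with the largest number of vertex-disjoint paths. So there are $d$ disjoint paths from $W_T$ to $W_0$.

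It remains to show that $u_A$ is independent whenever $A\subset W_t$ is the set of starting points of disjoint paths to $W_0$. This is clear for $t=0$, and we use induction. If $t\notin A$, then $A\subset W_{t-1}$. Otherwise put $A'=A\setminus\{t\}$ and let $t'$ be the next point on the path from $t$. The set $A'\cup\{t'\}\subset W_{t-1}$ again starts disjoint paths, so its rows are independent. Since step $t$ is free, $u_t$ is outside the span of $u_{A'}$. This proves Eq.~(\ref{free}).

For the family (\ref{henon}) the gradients $u_t=\partial x_t/\partial z_0$ obey Eq.~(\ref{rows}) with $\alpha_t=g'(x_{t-1})$ and $\beta_t=k_{r_t}$. Evaluate them at $z_0=(\xi,0,\dots,0)$ and work over the rational functions of $\xi$. For $t\ge0$ the polynomial $x_t$ has degree $\gamma^t$, so $\alpha_t$ has degree $(\gamma-1)\gamma^{t-1}$ for $t\ge1$. Every minor of $u_{W_t}$ that contains the new row has the form $\alpha_t\mu+\beta_t\mu'$, where $\mu$ and $\mu'$ are, up to sign, minors of $u_{W_{t-1}}$ or zero. By induction their degrees are at most
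\begin{equation}
\sum_{s=1}^{t-1}\deg\alpha_s=\gamma^{t-1}-1<\deg\alpha_t.
\end{equation}
Hence $\alpha_t\mu+\beta_t\mu'=0$ forces $\mu=0$. It also forces $\mu'=0$, because either $\beta_t\neq0$, or $r_t=1$ and $\mu'=\mu$. All steps are therefore free, and some $d\times d$ minor of $DF_\sigma$ is a nonzero polynomial.

Once $\sigma$ contains $\sigma^*$, the rank equals $d$ outside a null set. By the constant rank theorem, the image of a density is then a countable sum of densities on $d$-dimensional manifolds.

To attain Eq.~(\ref{d1}) we build a system whose gain is adjusted by a finite memory. The choice of gains follows the construction of linear network codes in Ref.~\cite{jaggi}. Fix a prime $P>2^M$. Let $B$ be an $M\times M$ matrix modulo $P$ with rows $u_{t-1},\dots,u_{t-M}$. For $r\in R$ choose $\alpha(B,r)\in\{1,\dots,P-1\}$ so that the step $u_t=2\alpha u_{t-1}+2u_{t-r}$ is free modulo $P$. This is possible because each of the at most $2^{M-1}$ sets $A$ excludes at most one value of $\alpha$. Let $B'(B,r)$ be the matrix with rows $u_t,\dots,u_{t-M+1}$.

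Among the matrices reachable from the identity, pick a closed communicating class $\mathcal B$ of the resulting Markov chain. By Eq.~(\ref{free}) its members have rank at least $d$. On $X=\mathcal B\times\mathbb T$, with $\mathbb T=\mathbb R/\mathbb Z$ and $x_t=(B_t,y_t)$, define
\begin{equation}
\begin{split}
B_t&=B'(B_{t-1},r_t),\\
y_t&=2\alpha(B_{t-1},r_t)\,y_{t-1}+2y_{t-r_t}\pmod 1.
\end{split}
\end{equation}
This has the form (\ref{model}). The vector $\mathbf y_t=(y_t,\dots,y_{t-M+1})$ evolves by integer matrices $L_t$, and $B_t=L_tB_{t-1}$ modulo $P$. Every product $L_t\cdots L_s$ thus has rank at least $d$, modulo $P$ and hence over the reals. Its rank is exactly $d$ once the delays contain $\sigma^*$. It has a $d\times d$ minor of modulus at least $1$, and the $L_t$ are bounded, so exactly $d$ Lyapunov exponents are finite.

Let $\omega=(B_t,r_t)_{t\in\mathbb Z}$ be the stationary chain, which is ergodic. As $s\to-\infty$ the connected subtori $L_t\cdots L_s\mathbb T^M$ decrease, and almost surely they become equal to a $d$-dimensional torus $E_t$. The map $L_t$ sends the uniform measure on $E_{t-1}$ to that on $E_t$, and $E_t$ depends only on the past. Taking $\mathbf y_t$ uniform on $E_t$ gives a stationary measure. It is a countable mixture of uniform measures on $d$-dimensional tori, so $D_1\ge d$ by concavity of the entropy.

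This measure is ergodic. Indeed, all entries of $L_t\cdots L_1$ are divisible by $2^{\lfloor t/M\rfloor}$. For fixed $\omega$, a character of $\mathbf y_t$ is therefore divisible by $2^{\lfloor t/M\rfloor}$ in the character group $\mathbb Z^d$ of $E_0$. For large $t$ it is orthogonal to any given nontrivial character of $E_0$. By dominated convergence and density, the mean conditional covariance given $\omega$ tends to zero for all square integrable functions of $(\omega,\mathbf y_0)$. An invariant function then has zero conditional variance. It depends on $\omega$ alone and is constant. This completes the proof of (ii).

{\it Resonances.}
We begin with the lower bound in Eq.~(\ref{res}). The argument is a phase version of the perimeter argument of bootstrap percolation \cite{bp}. Fix $\theta$ and $q_r$, and attach to each time two arcs of the circle $\mathbb T$,
\begin{equation}
\begin{split}
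I_t&=(\theta t-\theta,\ \theta t],\\
J_t&=(\theta t-\theta-\eta_-,\ \theta t+\eta_+].
\end{split}
\end{equation}
Since $\theta t=\theta(t-r)+\varepsilon_r$ modulo $1$, we have $I_t\subset J_{t-r}$ for all $r\in R$.

Let $C$ determine a block of length $m$, and let $T$ be the end of the first such block. Split the determined times up to $T$ into runs $[c,b]$, each of which starts with a seed and contains no other. There are at most $|C|$ runs, and each has length at most $m$. Every $t\in(c,b]$ has a determined predecessor $t-r\le b-m<c$. Hence $(\theta c,\theta b]$, the union of these $I_t$, is covered by the arcs $J_s$ of earlier runs.

Now add the arcs $J_t$ run by run. The run $[c,b]$ contributes $(\theta c-\theta-\eta_-,\theta b+\eta_+]$, so it increases the covered length by at most $\theta+\eta_++\eta_-$. In the end the whole circle is covered, because the arcs of the final block join to an arc of length
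\begin{equation}
\theta m+\eta_++\eta_-\ge q_m\ge1.
\end{equation}
Thus $|C|(\theta+\eta_++\eta_-)\ge1$, which proves $d\ge1/\Delta$.

The choice $\theta=1/M$, $q_r=1$ gives $\Delta\le(w+1)/M\le1$ and the lower bound in Eq.~(\ref{amp}). For the upper bound, start with $h$ consecutive seeds. If a block $[a,b]$ of length at least $h$ is determined, its translates by the delays cover $[a+m,b+M]$. One more seed at $a+m-1$ then determines $[a+m-1,b+M]$, which is longer by $w+1$. After $\lceil(m-1)/(w+1)\rceil=\lceil M/(w+1)\rceil-1$ repetitions the length is at least $m$. This proves (iii).

The upper bound in Eq.~(\ref{res}) takes three steps. Put $K=n+1$, and let $v\in\mathbb Z^K$ list the number $1$ and the $n$ delays. For an integer $s$ let $|s|_R$ be the least $\ell^1$ norm of a vector $\mathbf a\in\mathbb Z^K$ with $\mathbf a\cdot v=s$. Put
\begin{equation}
G=\max_{1\le s\le m}|s|_R.
\end{equation}

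First, blocks can be copied and joined. If $[a,b]$ is determined, then a seed at $a+r$ determines $[a+r,b+r]$, and a seed at $b+1$ determines $[a+1,b+1]$. Each translation by a component of $v$ thus costs one seed. Write $s=s_+-s_-$, where $s_\pm$ are sums of components of $v$ with $|s|_R$ terms in total. The copies of a block of length $\ell$ translated by $s_+$ and $s_-$ are offset by $s$. Therefore
\begin{equation}
d_{\ell+s}\le d_\ell+|s|_R,\qquad 1\le s\le\ell. \label{glue}
\end{equation}

Second, we sum these costs over all scales. For $0\le i\le\log_3m$ let $j_i$ be the least value of $|s|_R$ with $3^i/2<s<3^{i+1}/2$. Then $j_i\le|3^i|_R\le G$. Six applications of Eq.~(\ref{glue}) turn a block of length at least $3^{i+1}/2$ into one of length at least $3^{i+2}/2$. Starting from two consecutive seeds we get
\begin{equation}
d\le2+6\sum_ij_i. \label{scales}
\end{equation}

Only a few scales can be expensive. For $0<y<G$ let $N=N(y)$ be the number of indices with $j_i>y$. For each of them choose $\mathbf a^{(i)}$ of norm at most $G$ with $\mathbf a^{(i)}\cdot v=3^i$. Consider the $2^N$ subset sums of these vectors. If $\mathbf a$ is the difference of the sums over two different subsets, and $i$ is the largest index at which the subsets differ, then $3^i/2<|\mathbf a\cdot v|<3^{i+1}/2$. So $\mathbf a$ has norm at least $j_i>y$. The balls of radius $y/2$ around the sums are therefore disjoint, and they lie in a ball of radius $NG+y/2$. Comparing volumes gives, for $N\ge1$,
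\begin{equation}
2^N\le(1+2NG/y)^K\le(3NG/y)^K.
\end{equation}
With $\ln N\le\ln(4K)-1+N/(4K)$ this yields
\begin{equation}
\left(\ln2-\tfrac14\right)N(y)\le K\left[\ln(12KG/y)-1\right],
\end{equation}
which also holds for $N=0$. Since $\sum_ij_i=\int_0^GN(y)\,dy$, Eq.~(\ref{scales}) becomes
\begin{equation}
d\le2+\frac{6KG\ln(12K)}{\ln2-1/4}\le14KG\ln(12K). \label{dG}
\end{equation}

Third, we bound $G$ in terms of $\Delta$. This is a transference estimate of the kind known for lattices \cite{ban}. We derive the form needed here with an eigenfunction argument familiar from coding theory \cite{ns}. For $1\le s\le m$ and all real $\theta$,
\begin{equation}
\sin^2\pi\theta s\le\frac{9}{4\Delta^2}\sum_i\sin^2\pi\theta v_i. \label{sine}
\end{equation}
It suffices to check this for $0<\theta\le1/2$. If $\theta m\le1/2$, the left side is at most $\sin^2\pi\theta m$, and $\Delta\le1$. Otherwise the integers $q_r$ nearest to $\theta r$ are positive. Let $\nu$ be the largest distance of a number $\theta v_i$ from the integers. Each of $\theta,\eta_+,\eta_-$ is at most $\nu$, so $\Delta\le3\nu$. Then $\sin\pi\nu\ge2\nu\ge2\Delta/3$, and the right side of Eq.~(\ref{sine}) is at least $1$.

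Put $Y=\lceil2\sqrt K/\Delta\rceil$. Let $\phi(j)=\cos(\pi j/2Y)$ for integers $|j|<Y$, and $\phi(j)=0$ otherwise. For all $j$ one has $\phi(j+1)+\phi(j-1)\ge2\cos(\pi/2Y)\phi(j)$. The nonnegative, finitely supported function
\begin{equation}
U(t)=\sum_{\mathbf a\cdot v=t}\ \prod_i\phi(a_i)
\end{equation}
therefore satisfies $U(t+v_i)+U(t-v_i)\ge2\cos(\pi/2Y)U(t)$. Normalize it so that $\sum_tU(t)^2=1$. By Parseval's identity,
\begin{equation}
\begin{split}
Q(s)&:=\sum_t[U(t+s)-U(t)]^2\\
&=4\int_0^1|\tilde U(\theta)|^2\sin^2(\pi\theta s)\,d\theta,
\end{split}
\end{equation}
where $\tilde U$ is the Fourier series with coefficients $U(t)$. Multiplying the inequality for $U$ by $U(t)$ and summing gives $Q(v_i)\le2-2\cos(\pi/2Y)\le(\pi/2Y)^2$. Equation~(\ref{sine}) now implies
\begin{equation}
Q(s)\le\frac{9K}{4\Delta^2}\,\frac{\pi^2}{4Y^2}\le\frac{9\pi^2}{64}<2.
\end{equation}
If $U$ and its translate by $s$ had disjoint supports, $Q(s)$ would equal $2$. Hence $s=(\mathbf a-\mathbf a')\cdot v$ with all $|a_i|,|a_i'|\le Y-1$. This shows $G\le2K(Y-1)\le4K^{3/2}/\Delta$. Together with Eq.~(\ref{dG}) it proves (iv).

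{\it Typical delays.}
Let $N=\lfloor m^{1/n}\rfloor$. Dirichlet's approximation theorem, applied to the $n-1$ ratios $r/m$ with $r\neq m$, gives an integer $1\le q\le N^{n-1}$ such that every $qr/m$ is within $1/N$ of an integer. With $\theta=q/m\le1/N$ we get $\Delta\le3/N$, and so $d\ge N/3$.

Next we count the sets with $\Delta<\delta\le1/2$. Such a set has a resonance with $\theta<\delta$ and all $|\varepsilon_r|<\delta$. Then $q=q_M\le2\delta M$, and
\begin{equation}
|qr/M-q_r|=|\varepsilon_r-\varepsilon_Mr/M|<2\delta.
\end{equation}
In particular $1\le q_r\le q$. For given $q$, each delay lies in one of $q$ intervals of length $4\delta M/q$, and these contain at most $4\delta M+q\le6\delta M$ integers. The number of such sets is thus at most $2\delta M(6\delta M)^{n-1}/(n-1)!$. The total number is $\binom{M-1}{n-1}\ge(M/n)^{n-1}/(n-1)!$. The fraction is therefore at most $2(6n)^{n-1}M\delta^n$, a bound that is trivial for $\delta>1/2$. Taking $\delta=1/(\lambda M^{1/n})$ and using Eq.~(\ref{res}) gives the second claim of (v). The claim on $m$ is a union bound over the $n-1$ smaller delays.

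{\it Support of the attractor.}
The series (\ref{series}) alone does not bound $D_0$, since countably many manifolds may be dense. We use a volume estimate in the spirit of Ref.~\cite{do}. The closest rigorous results treat contractions with a condensation set \cite{fraser,kn}.

Under the assumptions of (vi), Eq.~(\ref{fp}) gives $S=\bigcup_rF_r(S)$. For $r<M$ the map $F_r$ ignores the oldest coordinate, so the $l$-neighborhood of $F_r(S)$ has volume $O(l)$. The map $H$ is a diffeomorphism with $|\det DH|=|k_M|$. For small $l$, the image under $H$ of the $l$-neighborhood of $S$ contains the $(l/\Lambda)$-neighborhood of $H(S)$. The volume $V(l)$ of the $l$-neighborhood of $S$ therefore obeys
\begin{equation}
V(l/\Lambda)\le|k_M|\,V(l)+O(l).
\end{equation}
Iteration gives $V(\Lambda^{-j})=O\big(j\max\{|k_M|,\Lambda^{-1}\}^j\big)$. The number of occupied boxes of size $l$ is $O(V(l)l^{-M})$, and Eq.~(\ref{d0}) follows.

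For $a=1.1$ and $k=0.3$ put $\beta=10/7$, so that $1+k\beta=\beta$. Consider the compact region
\begin{equation}
-1.3\le y\le\beta,\qquad-1.3\le x\le\beta-ay^2.
\end{equation}
The two maps send $(x,y)$ to $(x',x)$, with $x'=1-ax^2$ or $x'=1-ax^2+ky$. In both cases $x'\le\beta-ax^2$. For $x\le0$ we have $x'\ge-1.249$. For $x\ge0$ the inequality $x^2\le\beta(\beta-ay^2)$ gives
\begin{equation}
x'\ge1-a\beta^2-\frac{k^2}{4a^2\beta}>-1.26.
\end{equation}
The region is thus trapping and carries stationary measures. On its image under $H$,
\begin{equation}
\|DH^{-1}\|^2\le1+k^{-2}+(2a\beta/k)^2<122.
\end{equation}
We may take $\Lambda=11.1<k^{-2}$, and Eq.~(\ref{d0}) gives $D_0<3/2$. This proves that the attractor is not fuzzy. We obtain no lower bound on $D_0$, so the value $1.27$ of Ref.~\cite{wry} remains numerical.

{\it Summary.}
A map with a fluctuating delay collapses to a dimension $d$ fixed by the set of delays alone. This number is the exact dimension of collapsed ensembles for H\'enon type maps and the optimal bound for the information dimension of long-trajectory attractors. It equals $\lceil M/(M-m+1)\rceil$ when all intermediate delays occur. In general it follows the resonance law (\ref{res}), which replaces the linear growth for one constant delay by the growth $M^{1/n}$ for $n$ typical delays. A particular system may have $D_1<d$ because of additional contraction. The time needed to complete the collapse, which may be very long for large $M$, remains to be determined.

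\begin{thebibliography}{99}
\bibitem{farmer} J. D. Farmer, Physica D {\bf 4}, 366 (1982).
\bibitem{wry} J. Wang, G. Radons, and H.-L. Yang, arXiv:1112.1269.
\bibitem{rywf} G. Radons, H.-L. Yang, J. Wang, and J.-F. Fu, Eur. Phys. J. B {\bf 71}, 111 (2009).
\bibitem{mor} D. M\"uller, A. Otto, and G. Radons, arXiv:1701.05136.
\bibitem{laminar} D. M\"uller, A. Otto, and G. Radons, Phys. Rev. Lett. {\bf 120}, 084102 (2018).
\bibitem{mv} D. M\"uller-Bender and R. Valani, arXiv:2504.05944.
\bibitem{kn} A. K\"aenm\"aki and P. Nissinen, arXiv:2205.07351.
\bibitem{bk} B. B\'ar\'any and V. K\"ortv\'elyesi, arXiv:2302.13037.
\bibitem{rgo} F. J. Romeiras, C. Grebogi, and E. Ott, Phys. Rev. A {\bf 41}, 784 (1990).
\bibitem{woude} J. W. van der Woude, Math. Control Signals Syst. {\bf 4}, 33 (1991).
\bibitem{hgb} J. M. Hendrickx, M. Gevers, and A. S. Bazanella, arXiv:1803.05885.
\bibitem{menger} K. Menger, Fund. Math. {\bf 10}, 96 (1927).
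\bibitem{jaggi} S. Jaggi {\it et al.}, IEEE Trans. Inf. Theory {\bf 51}, 1973 (2005).
\bibitem{bp} J. Balogh and G. Pete, Random Struct. Algorithms {\bf 13}, 409 (1998).
\bibitem{ban} W. Banaszczyk, Math. Ann. {\bf 296}, 625 (1993).
\bibitem{ns} M. Navon and A. Samorodnitsky, Discrete Comput. Geom. {\bf 41}, 199 (2009).
\bibitem{do} A. Douady and J. Oesterl\'e, C. R. Acad. Sci. Paris A {\bf 290}, 1135 (1980).
\bibitem{fraser} J. M. Fraser, Studia Math. {\bf 213}, 133 (2012).
\end{thebibliography}

\end{document}
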